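\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\pb}{p_{\text{brick}}}
\newcommand{\qb}{q_{\text{brick}}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Optimal piercing partitions into bricks in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buci\'c, Lidick\'y, Long and Wagner asked how many bricks are needed to partition a $d$-dimensional box so that every axis-parallel line meets at least $k$ of them. They showed that the answer lies between $d2^{d-1}(k-2)+2^d$ and $3.92^dk$. We prove that in every dimension it is $d2^{d-1}k+O_d(1)$, which was known for $d\le 3$. If the bricks only have to be disjoint, we show that the answer is $d2^{d-1}(k+O(1))$, uniformly in $d$ and $k$. The same construction is asymptotically optimal for flats of every dimension.
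\end{abstract}
\maketitle

\section{Introduction}

Write $[n]=\{1,\dots,n\}$. A \emph{sub-box} of $[n]^d$ is a non-empty set $B=B_1\times\dots\times B_d$ with $B_i\subseteq[n]$. It is \emph{proper} if none of its sides $B_i$ equals $[n]$, and it is a \emph{brick} if every side consists of consecutive integers. Halving the box in each direction gives a partition into $2^d$ proper bricks. Kearnes and Kiss~\cite{KK} asked whether general sub-boxes can do better, and a beautiful parity argument shows that they cannot.

\begin{theorem}[Alon, Bohman, Holzman, Kleitman~\cite{ABHK}]\label{thm:abhk}
Every partition of $[n]^d$ into proper sub-boxes has at least $2^d$ parts.
\end{theorem}

The parts of a partition are all proper exactly when each axis-parallel line meets at least two of them. This led Buci\'c, Lidick\'y, Long and Wagner~\cite{BLLW} to call a family of sub-boxes \emph{$k$-piercing} if each axis-parallel line meets at least $k$ of its members. They asked how small a $k$-piercing partition can be, both for general sub-boxes and for bricks. This paper is about bricks.

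\begin{question}[Buci\'c, Lidick\'y, Long, Wagner~\cite{BLLW}]\label{qu:main}
Let $n$ be large. What is the least number $\pb(d,k)$ of parts in a $k$-piercing partition of $[n]^d$ into bricks?
\end{question}

A grid uses $k^d$ bricks, but it was discovered in~\cite{BLLW} that the true dependence on $k$ is linear:
\begin{equation}\label{eq:old}
d2^{d-1}(k-2)+2^d\le \pb(d,k)\le 3.92^dk .
\end{equation}
The lower bound only counts the bricks that meet the $d2^{d-1}$ edges of the box. It is exact for $d=2$. For $d=3$, Choi, Kim and Seo~\cite{CKS} found a partition into $12k-15$ bricks, which exceeds it by one. In general the two sides of~\eqref{eq:old} differ by an exponential factor. Our main result is that the lower bound is correct in every dimension, up to an error that does not depend on $k$.

\begin{theorem}\label{thm:main}
For all $d\ge1$ and $k\ge2$,
\[
\pb(d,k)\le d2^{d-1}(k-2)+2^d+d4^d .
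\]
In particular, $\pb(d,k)=d2^{d-1}k+O_d(1)$.
\end{theorem}

So as $k$ grows, making every line meet $k$ bricks is asymptotically no harder than doing so for the edges of the box alone. Theorem~\ref{thm:main} gives $\pb(d,k)=(1+o(1))d2^{d-1}k$ whenever $k/2^d\to\infty$. It does not determine the order of $\pb(d,k)$ for fixed $k$, where the error term dominates.

That error comes almost entirely from filling the space between the bricks that do the piercing. The last problem of~\cite{BLLW} asks what happens when the sub-boxes must be disjoint but need not cover $[n]^d$. Let $\qb(d,k)$ be the least size of a $k$-piercing family of disjoint bricks. Here our bounds apply to the whole range of parameters.

\begin{theorem}\label{thm:disjoint}
For all $d\ge1$ and $k\ge2$,
\[
d2^{d-1}(k-2)+2^d\le \qb(d,k)\le d2^{d-1}k .
\]
\end{theorem}

For $k\ge3$ these bounds are within a factor $k/(k-2)$ of each other, whatever the dimension.

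One can also pierce with objects other than lines. A \emph{$j$-flat} is a subset of $[n]^d$ obtained by fixing $d-j$ coordinates and leaving the other $j$ \emph{free}. Let $\pb^{(j)}(d,k)$ be the least size of a partition into proper bricks such that every $j$-flat meets at least $k$ of them. Unlike for lines, properness is now a real restriction. Without it, the case of planes in three dimensions was solved in~\cite{CKS}.

\begin{theorem}\label{thm:flats}
For all $1\le j\le d$,
\[
\pb^{(j)}(d,k)=\frac dj\,2^{d-j}k+O_d(1).
\]
\end{theorem}

All three theorems come from one configuration of $d2^{d-1}$ disjoint thin bricks, one for each edge of the box, such that every line crosses one of them at right angles. We slice these bricks to obtain the required piercing. Slicing the parts of a fixed configuration is the method of intermediate partitions from~\cite{BLLW}, and for $d=2$ our configuration is the pinwheel found there. The new ingredient is a rule that produces an optimal configuration in every dimension. It runs a binary walk around the coordinates in cyclic order, changing sign after each full turn.

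The paper proceeds as follows. Section~\ref{sec:setup} recalls the lower bound and states the result on thin bricks. We construct them in Section~\ref{sec:plates} and partition the remaining space in Section~\ref{sec:fill}. The three theorems are deduced in Section~\ref{sec:piercing}, and Section~\ref{sec:concl} lists some open problems.

We mention some related work on general sub-boxes. Holzman~\cite{Holzman} proved that in the plane they also require $4(k-1)$ parts, and Ackerman and Pinchasi~\cite{AP} studied different demands for rows and columns. The extremal partitions in Theorem~\ref{thm:abhk} were characterised by Grytczuk, Kisielewicz and Przes{\l}awski~\cite{GKP}.

\section{Set-up and previous results}\label{sec:setup}

Duplicating the last element of each side turns any of our families in $[n]^d$ into a family of the same size and with the same properties in $[n+1]^d$. So it suffices to give each construction for one value of $n$. Note also that for $k\ge 2$ the members of a $k$-piercing family of disjoint bricks are proper, since a line contained in one brick meets no other. The case $d=1$ of all our theorems is trivial, and from now on $d\ge2$.

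We begin with the lower bound. The case $j=1$ is the argument of~\cite{BLLW}, and it extends to flats without difficulty.

\begin{proposition}\label{prop:lower}
Suppose that every $j$-flat of $[n]^d$ meets at least $k$ members of a family of $m$ disjoint proper bricks. Then
\[
m\ge \frac dj\,2^{d-j}k-\Bigl(\frac dj-1\Bigr)2^d .
\]
\end{proposition}

\begin{proof}
Call a $j$-flat a \emph{face} if each of its fixed coordinates equals $1$ or $n$. There are $\binom dj2^{d-j}$ faces. No side of a proper brick contains both $1$ and $n$, so such a brick meets at most one face for each choice of the free coordinates. It therefore meets at most $\binom dj$ faces in all.

If the brick contains no corner of the box, then one of its sides contains neither $1$ nor $n$. The corresponding coordinate is free in every face that the brick meets, so there are at most $\binom{d-1}{j-1}$ such faces. At most $2^d$ of the bricks contain a corner, and hence
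\[
k\binom dj2^{d-j}\le m\binom{d-1}{j-1}+2^d\left(\binom dj-\binom{d-1}{j-1}\right).
\]
Dividing by $\binom{d-1}{j-1}$ gives the result.
\end{proof}

For $j=1$ the bound equals $d2^{d-1}(k-2)+2^d$.

A \emph{plate in direction $i$} is a proper brick whose $i$-th side is a single element other than $1$ and $n$. Most of the paper is devoted to the following statement.

\begin{theorem}\label{thm:plates}
Let $n=2^{d-1}+2$. There is a family of $d2^{d-1}$ pairwise disjoint plates in $[n]^d$, with $2^{d-1}$ in each direction, that has the following properties.
\begin{enumerate}[(a)]
\item Every $j$-flat in which coordinate $i$ is free meets exactly $2^{j-1}$ of the plates in direction $i$. In particular, every line in direction $i$ meets exactly one of them.
\item The points lying in no plate can be partitioned into at most $2^d+d4^d$ proper bricks.
\end{enumerate}
\end{theorem}

The case $d=2$ is drawn in Figure~\ref{fig:pinwheel}. In general, the plates in direction $i$ form the graph of a step function of the other $d-1$ coordinates, and these $d$ graphs have to be pairwise disjoint. The graphs of $d$ continuous functions would have a common point, by Brouwer's fixed point theorem. So each of our graphs must pass through the jumps of all the others, and we have only one jump per coordinate to work with.

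\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[red!25] (2,2) rectangle (3,4);
\fill[red!25] (1,0) rectangle (2,2);
\fill[blue!25] (2,1) rectangle (4,2);
\fill[blue!25] (0,2) rectangle (2,3);
\draw (0,0) rectangle (4,4);
\draw (2,2) rectangle (3,4);
\draw (1,0) rectangle (2,2);
\draw (2,1) rectangle (4,2);
\draw (0,2) rectangle (2,3);
\node at (2.5,3) {$1$};
\node at (1.5,1) {$1$};
\node at (3,1.5) {$2$};
\node at (1,2.5) {$2$};
\end{tikzpicture}
\caption{The pinwheel of~\cite{BLLW}. Each plate is labelled with its direction.}
\label{fig:pinwheel}
\end{figure}

\section{Constructing the plates}\label{sec:plates}

Put $M=2^{d-1}$. We identify $[n]$, in order, with the set
\[
X=\{-M-1,-M+1,\dots,M-1,M+1\}
\]
of odd integers of absolute value at most $M+1$. We extend each point $x\in X^d$ to a sequence $(x_p)_{p\in\ZZ}$ by the rule
\[
x_{p+d}=-x_p ,
\]
and we think of the index $p$ as time.

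Given $x$, we define a \emph{walk} $W^i=(W^i_p)_{p>i}$ for each $i\in\ZZ$. It starts at $W^i_{i+1}=0$ and continues by
\[
W^i_{p+1}=
\begin{cases}
(W^i_p+M)/2 & \text{if } W^i_p>x_p,\\
(W^i_p-M)/2 & \text{if } W^i_p<x_p.
\end{cases}
\]
In the first case we say that $W^i$ \emph{steps up} at time $p$, and in the second that it \emph{steps down}. If $W^i_p=x_p$ then the walk \emph{stops} at time $p$.

\begin{lemma}\label{lem:basic}
The walks have the following properties.
\begin{enumerate}[(i)]
\item All positions lie strictly between $-M$ and $M$. A step up ends at a positive position, and a step down at a negative one.
\item The position $W^i_p$ is an odd integer if and only if $p=i+d$. So $W^i$ can stop only at time $i+d$.
\item If $W^i_p>W^l_p$ and neither walk stops at time $p$, then $W^i_{p+1}>W^l_{p+1}$.
\item We have $W^{i+d}_{p+d}=-W^i_p$. Replacing $x$ by $-x$ negates every walk.
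\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (iv) are immediate by induction. For (ii), note that after $t\ge1$ steps a walk is at an odd multiple of $M/2^t$. This is an odd integer exactly when $t=d-1$, that is, at time $i+d$. Part (iii) is clear if the two walks step in the same direction. If they do not, then $W^i_p>x_p>W^l_p$, so $W^i$ steps up and $W^l$ steps down, and we apply (i).
\end{proof}

The heart of the construction is the next lemma. The idea is that walks cannot cross, while a full turn reverses their order.

\begin{lemma}\label{lem:key}
For every $x\in X^d$, at most one of the walks $W^1,\dots,W^d$ stops.
\end{lemma}

\begin{proof}
Suppose that $W^i$ and $W^l$ both stop, where $i<l<i+d$. Thus $W^i_{i+d}=x_{i+d}$ and $W^l_{l+d}=x_{l+d}$. Replacing $x$ by $-x$ if necessary, we may assume that $W^i$ steps up at time $l$.

Then $W^i_{l+1}>0=W^l_{l+1}$. By Lemma~\ref{lem:basic}(ii) and (iii), this order persists until time $i+d$, so
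\[
W^l_{i+d}<W^i_{i+d}=x_{i+d}.
\]
Hence $W^l$ steps down at time $i+d$, and $W^l_{i+d+1}<0=W^{i+d}_{i+d+1}$. This order persists in turn until time $l+d$, so
\[
W^{i+d}_{l+d}>W^l_{l+d}=x_{l+d}.
\]
Therefore $W^{i+d}$ steps up at time $l+d$. By Lemma~\ref{lem:basic}(iv), $W^i$ steps down at time $l$, which is a contradiction.
\end{proof}

For $i\in[d]$ and $\sigma\in\{\text{up},\text{down}\}^{d-1}$, let $P^i_\sigma$ be the set of points $x$ for which $W^i$ makes the steps $\sigma$ and then stops. The twelve sets obtained for $d=3$ are listed in Table~\ref{tab:three}.

\begin{table}[h]
\centering
\small
\begin{tabular}{c|c|c}
direction $1$ & direction $2$ & direction $3$\\ \hline
$x_2<0,\ x_3<2,\ x_1=-3$ & $x_3<0,\ x_1>-2,\ x_2=-3$ & $x_1>0,\ x_2>-2,\ x_3=-3$\\
$x_2<0,\ x_3>2,\ x_1=1$ & $x_3<0,\ x_1<-2,\ x_2=1$ & $x_1>0,\ x_2<-2,\ x_3=1$\\
$x_2>0,\ x_3<-2,\ x_1=-1$ & $x_3>0,\ x_1>2,\ x_2=-1$ & $x_1<0,\ x_2>2,\ x_3=-1$\\
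$x_2>0,\ x_3>-2,\ x_1=3$ & $x_3>0,\ x_1<2,\ x_2=3$ & $x_1<0,\ x_2<2,\ x_3=3$
\end{tabular}
\medskip
\caption{The plates in $\{\pm1,\pm3,\pm5\}^3$.}
\label{tab:three}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:plates}(a)]
The sequence $\sigma$ determines the positions $W^i_{i+1},\dots,W^i_{i+d}$, and the times $i+1,\dots,i+d$ involve each coordinate of $x$ exactly once. Each of the first $d-1$ times confines its coordinate to one side of a number in $(-M,M)$, and both sides of such a number contain elements of $X$. The last time requires $x_i=-W^i_{i+d}$, which is an element of $X$ other than $\pm(M+1)$. Thus $P^i_\sigma$ is a plate in direction $i$.

Two plates in the same direction are disjoint because a point determines its walks. Two plates in different directions are disjoint by Lemma~\ref{lem:key}.

Finally, take a $j$-flat in which coordinate $i$ is free. It meets $P^i_\sigma$ exactly when each of its fixed coordinates satisfies the corresponding inequality. Choose $\sigma$ one step at a time. At a time belonging to a fixed coordinate exactly one step is allowed, by Lemma~\ref{lem:basic}(ii). At a time belonging to one of the other $j-1$ free coordinates, both are. So the flat meets exactly $2^{j-1}$ of the plates $P^i_\sigma$.
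\end{proof}

\section{Filling the gaps}\label{sec:fill}

Let $Y$ be the set of points lying in no plate. By Lemma~\ref{lem:basic}(iv), these are the points for which no walk ever stops. To partition $Y$ we could record every step of every walk, but this would be very wasteful. Instead we show that the walks fall into an upper and a lower group, and that it is enough to follow the innermost walk of each group.

\subsection{High and low walks}

Fix $x\in Y$. If $i<l$ then $W^i_{l+1}\ne0=W^l_{l+1}$, so by Lemma~\ref{lem:basic}(iii) one of the two walks is strictly above the other at all times $p>l$. Write $i\succ l$ if the upper one is $W^i$, and $l\succ i$ otherwise. This defines a linear order on $\ZZ$. For $i<l$ we have $i\succ l$ exactly when $W^i$ steps up at time $l$. Moreover, Lemma~\ref{lem:basic}(iv) gives
\begin{equation}\label{eq:reverse}
i\succ l\quad\Longleftrightarrow\quad l+d\succ i+d .
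\end{equation}

Call the index $i$, and the walk $W^i$, \emph{high} if $i\succ i+d$ and \emph{low} otherwise. Thus $W^i$ is high if it steps up at time $i+d$, and low if it steps down. By~\eqref{eq:reverse}, $i$ is high if and only if $i+d$ is low.

\begin{lemma}\label{lem:separate}
If $i$ is high and $l$ is low, then $i\succ l$.
\end{lemma}

\begin{proof}
Otherwise $l+d\succ l\succ i\succ i+d$, which contradicts~\eqref{eq:reverse}.
\end{proof}

Call $p$ \emph{central} if, among the walks $W^i$ with $i<p$, all the high ones step up at time $p$ and all the low ones step down. By symmetry, $p$ is central if and only if $p+d$ is. Suppose that $p$ is not central. Then either some low walk steps up at time $p$, in which case $p$ is low by Lemma~\ref{lem:separate}, or some high walk steps down, in which case $p$ is high.

The \emph{pattern} of $x$ records, for each $p\in\ZZ$, whether $p$ is high or low and whether it is central. It is determined by its entries for $p\in[d]$. So there are at most $4^d$ patterns, and at most $2^d$ of them have no central index.

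Now define
\[
a_p=\sup\{W^i_p: i<p,\ i\text{ low}\},\qquad b_p=\inf\{W^i_p: i<p,\ i\text{ high}\}.
\]
Lemmas~\ref{lem:basic} and~\ref{lem:separate} give $-M\le a_p\le b_p\le M$ and $a_{p+d}=-b_p$.

\begin{lemma}\label{lem:table}
For each $p\in\ZZ$, the relevant row of the following table holds.
\[
\begin{array}{l|c|c|c}
\text{kind of }p & \text{condition} & a_{p+1} & b_{p+1}\\ \hline
\text{low, not central} & x_p<a_p & (a_p+M)/2 & (b_p+M)/2\\
\text{high, not central} & x_p>b_p & (a_p-M)/2 & (b_p-M)/2\\
\text{low, central} & a_p<x_p<b_p & 0 & (b_p+M)/2\\
\text{high, central} & a_p<x_p<b_p & (a_p-M)/2 & 0
\end{array}
\]
Furthermore, the numbers $a_p$ and $b_p$ depend only on the pattern of $x$.
\end{lemma}

\begin{proof}
By symmetry it suffices to check the first and third rows.

Let $p$ be low and not central. Some low walk steps up at time $p$, so $x_p<a_p$. All the high walks lie above it and also step up, which gives the value of $b_{p+1}$. The low walks lying above $x_p$ have supremum $a_p$, and they step up to positive positions. All other low walks, including the new walk $W^p$, are at most $0$ at time $p+1$. Hence $a_{p+1}=(a_p+M)/2$.

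Let $p$ be low and central. The high walks step up, the earlier low walks step down to negative positions, and $W^p$ starts at $0$. This gives the values of $a_{p+1}$ and $b_{p+1}$, and also $a_p\le x_p\le b_p$. To see that these inequalities are strict, let $i$ be the last central low index before $p$. It exists because $p-2d$ is central and low. The walk $W^i$ lies above all earlier low walks. Each low index between $i$ and $p$ is not central, so its walk lies below some earlier low walk. By induction, $W^i$ is the highest low walk at time $p$. Thus $a_p=W^i_p$, and this differs from $x_p$ because no walk stops. The same argument with a central high index shows that $b_p\ne x_p$.

Finally, suppose that two points of $Y$ have the same pattern and give rise to sequences $(a_p)$ and $(a'_p)$. By the table, $|a_{p+1}-a'_{p+1}|\le|a_p-a'_p|/2$ for every $p\in\ZZ$. Both sequences are bounded, so iterating from the distant past shows that they coincide. The same applies to $(b_p)$.
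\end{proof}

\subsection{From patterns to bricks}

Let $\lambda$ be the pattern of some point of $Y$, with its associated numbers $a_p$ and $b_p$. Let $C(\lambda)$ be the set of all $y\in X^d$ that satisfy the conditions in the table, with $y_p$ in place of $x_p$, for every $p\in\ZZ$. The conditions for $p$ and $p+d$ are equivalent, so $C(\lambda)$ is a brick. It is proper, since each condition excludes $M+1$ or $-M-1$. By Lemma~\ref{lem:table}, it contains every point with pattern $\lambda$. The converse is almost true.

\begin{lemma}\label{lem:converse}
Let $y\in C(\lambda)$. Then $y\in Y$, and $y$ has the same high and low indices as $\lambda$. If $\lambda$ has a central index, then the pattern of $y$ is $\lambda$.
\end{lemma}

\begin{proof}
In this proof the walks are those of $y$, while the words high, low and central refer to $\lambda$ unless we say otherwise.

Let $i$ be low. We claim that $W^i$ never stops and that $W^i_p\le a_p$ for all $p>i$. The inequality holds for $p=i+1$, since the table gives $a_{i+1}\ge0$. Suppose that it holds at time $p$. If $p$ is low and not central, then $p\ne i+d$, because $i+d$ is high. So the walk does not stop, and whichever step it takes we have
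\[
W^i_{p+1}\le(a_p+M)/2=a_{p+1}.
\]
In the other three cases $y_p>a_p$. So the walk steps down, and
\[
W^i_{p+1}\le(a_p-M)/2\le a_{p+1}.
\]
This proves the claim. It also shows that $W^i$ steps down at time $i+d$.

Symmetrically, if $i$ is high then $W^i$ never stops, satisfies $W^i_p\ge b_p$ for all $p>i$, and steps up at time $i+d$. Hence $y\in Y$, and $y$ has the same high and low indices as $\lambda$. If $p$ is central then $a_p<y_p<b_p$, so these bounds on the walks show that $p$ is also central for $y$.

Now suppose that $\lambda$ has a central index, and let $p$ be an index that is not central. We must show that it is not central for $y$. Replacing $p$ by $p+d$ if necessary, we may assume that $p$ is low. Let $i$ be the last central low index before $p$. Then $W^i_{i+1}=0=a_{i+1}$. In each row of the table other than the third, $a_{q+1}$ is obtained from $a_q$ by exactly the step that a walk at position $a_q$ would take at time $q$. Therefore $W^i_p=a_p>y_p$. So the low walk $W^i$ steps up at time $p$, as required.
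\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plates}(b)]
By Lemmas~\ref{lem:table} and~\ref{lem:converse}, the union of the bricks $C(\lambda)$ is $Y$. Call $C(\lambda)$ a \emph{corner brick} if $\lambda$ has no central index. Lemma~\ref{lem:converse} shows that the corner bricks are pairwise disjoint, and that the remaining bricks are pairwise disjoint. It also shows that each remaining brick meets at most one corner brick, namely the one with the same high and low indices.

We keep the corner bricks whole and remove them from the others. Suppose that $C=C(\lambda)$ meets a corner brick $D=D_1\times\dots\times D_d$. Each $D_p$ is an initial or final segment of $X$, so its complement is an interval. Hence $C\setminus D$ is the disjoint union of the $d$ sets
\[
\{y\in C: y_q\in D_q\text{ for all }1\le q<p,\text{ and }y_p\notin D_p\},\qquad p\in[d],
\]
each of which is empty or a proper brick. Altogether we have partitioned $Y$ into at most $2^d+d4^d$ proper bricks.
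\end{proof}

\section{Piercing}\label{sec:piercing}

It remains to slice the plates. Fix $t\ge1$, take the partition of $[n]^d$ given by Theorem~\ref{thm:plates}, and replace each element of $[n]$ by $t$ consecutive elements. Each part becomes a proper brick in $[tn]^d$, and each plate in direction $i$ now has thickness $t$ in that direction. Cut it into $t$ \emph{layers} of thickness one. We obtain a partition $\mathcal B_t$ of $[tn]^d$ into $d2^{d-1}t$ layers and at most $2^d+d4^d$ further proper bricks.

If a flat in which coordinate $i$ is free meets one layer of a plate in direction $i$, then it meets all $t$ of them. So Theorem~\ref{thm:plates}(a) shows that
\begin{equation}\label{eq:layers}
\text{every $j$-flat meets at least $j2^{j-1}t$ layers.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k=2$ we halve the box in each direction. For $k\ge3$ we take $\mathcal B_{k-2}$, which has the required size. A line in direction $i$ meets all $k-2$ layers of some plate in direction $i$. These layers contain neither end of the line, by the definition of a plate. The two ends lie in different bricks, as all the bricks are proper. So the line meets at least $k$ bricks. The second assertion now follows from Proposition~\ref{prop:lower}.
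\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disjoint}]
The lower bound is Proposition~\ref{prop:lower} with $j=1$. For the upper bound, the $d2^{d-1}k$ layers of $\mathcal B_k$ are disjoint, and they form a $k$-piercing family by~\eqref{eq:layers}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flats}]
Let $t=\lceil k/(j2^{j-1})\rceil$. By~\eqref{eq:layers}, every $j$-flat meets at least $k$ members of $\mathcal B_t$, and
\[
|\mathcal B_t|\le\frac dj\,2^{d-j}k+d2^{d-1}+2^d+d4^d .
\]
The matching lower bound is Proposition~\ref{prop:lower}.
\end{proof}

The plates in different directions can be sliced independently. So if lines in direction $i$ must meet $k_i\ge3$ bricks, the same proofs show that the least size of a partition is $2^{d-1}(k_1+\dots+k_d)+O_d(1)$.

\section{Conclusion and open problems}\label{sec:concl}

We have found the coefficient of $k$ in Question~\ref{qu:main} for every $d$. The main problem left for bricks is the cost of filling the gaps. For disjoint bricks, Theorem~\ref{thm:disjoint} gives the order of magnitude $d2^dk$ for all $k\ge3$, and we do not know whether partitions can match it.

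\begin{question}
Is there an absolute constant $C$ such that $\pb(d,k)\le Cd2^dk$ for all $d$ and $k$?
\end{question}

This is already interesting for $k=3$. A positive answer would not have to use the minimum number of plates, and a slightly larger family might leave gaps that are much easier to fill.

One may also ask about the error term itself. Let $E_d$ be the maximum over $k\ge 2$ of the difference between $\pb(d,k)$ and the lower bound in~\eqref{eq:old}. We have $E_2=0$ by~\cite{BLLW} and $E_3\le1$ by~\cite{CKS}. It is reported in~\cite{BLLW} that $\pb(3,3)\ge21$, so the error is not always zero. Theorem~\ref{thm:main} shows that $E_d$ is finite for every $d$, and at most $d4^d$.

\begin{question}
How does $E_d$ grow? Is it at least $(2+\varepsilon)^d$ for some $\varepsilon>0$ and all large $d$?
\end{question}

Finally, our walks remember every step they take, and this forces the sides of the box to be exponentially long.

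\begin{question}
What is the least $n$ for which $[n]^d$ contains $d2^{d-1}$ disjoint plates such that every line meets a plate in its own direction? Is it polynomial in $d$?
\end{question}

\end{document}
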